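\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\drop}{drop}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\title{Differential Galois groups of confluent $A$-hypergeometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

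\begin{abstract}
We extend Katz's theorem on the Galois groups of confluent hypergeometric equations to any number of variables. Suppose that $A$ is indecomposable and that one of its circuits satisfies a simple arithmetic condition. Then for every non-resonant parameter, either the confluent $A$-hypergeometric system is Kummer induced, or the derived identity component of its Galois group is $SL$, $Sp$ or $SO$ in the standard representation.
\end{abstract}

\section{Introduction}\label{sec:1}

The algebraic relations among the solutions of a linear differential system are governed by its differential Galois group, which contains all of its monodromy and Stokes matrices. For hypergeometric equations in one variable this group was computed by Beukers-Heckman \cite{BH} in the regular case and, after Beukers-Brownawell-Heckman \cite{BBH}, by Katz \cite{K2} in the confluent case. By \cite[Theorem 3.6]{K2}, an irreducible equation of type $(k,l)$, $k\ne l$, which is not Kummer induced has a classical group, unless $|k-l|=6$ and the rank is $7$, $8$ or $9$.

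Much less is known in several variables. In the regular case, Beukers \cite{B} characterized finite monodromy, and the group has been computed for special systems such as Lauricella's $F_C$ (Goto-Koike \cite{GK}). For Adolphson's confluent systems \cite{A}, Schulze-Walther \cite{SW} settled irreducibility, Esterov-Takeuchi \cite{ET} constructed integral representations, and Ando-Esterov-Takeuchi \cite{AET} computed the eigenvalues of the monodromy at infinity on lines parallel to the coordinate axes. The last result describes a few elements of the Galois group. Here we use the same lines to determine the group itself, up to scalars and finite index.

\medskip
We first fix the setting. Let $A=\{a_1,\ldots,a_N\}\subset\ZZ^n\setminus\{0\}$ be a set generating $\ZZ^n$. Put $\Delta=\conv(A\cup\{0\})$ and let $v=\Vol_\ZZ(\Delta)$ be its normalized volume. Write $\partial_j=\partial/\partial z_j$ and $\theta_j=z_j\partial_j$. For $c\in\CC^n$ let $M_{A,c}$ be the $D$-module on $\CC^N_z$ defined by
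\begin{equation}
\Bigl(\sum_j a_j\theta_j+c\Bigr)f=0,\qquad
\Bigl(\prod_{l_j>0}\partial_j^{l_j}-\prod_{l_j<0}\partial_j^{-l_j}\Bigr)f=0
\quad(l\in\Ker A\cap\ZZ^N).
\end{equation}
Set $h_z(x)=\sum_jz_jx^{a_j}$ for $x\in T=(\CC^*)^n$. Let $\Omega\subset\CC^N$ be the open cone where, for each face $\Gamma\not\ni0$ of $\Delta$, the $\Gamma$-part $h_z^\Gamma$ has no critical point in $T$. The parameter $c$ is \emph{non-resonant} if $c\notin\ZZ^n+\CC\Gamma$ for all facets $\Gamma\ni0$ of $\Delta$.

\begin{theorem}\label{known}
{\rm (Adolphson \cite{A}, Schulze-Walther \cite[(2.2) and Section 5]{SW})}
If $c$ is non-resonant, then $M_{A,c}$ is simple, and it is a connection of rank $v$ on $\Omega$. It is the Fourier transform of the direct image of $\mathcal{O}_Tx^c$ by $x\mapsto(x^{a_1},\ldots,x^{a_N})$.
\end{theorem}

Let $V$ be the resulting irreducible connection over $K=\CC(z)$, and $G\subset GL_v(\CC)$ its differential Galois group. We use the same letter for a connection and for the corresponding representation. We say that $V$ is \emph{Kummer induced} if it is a direct image from an extension $K(z^{l/p})$, where $p$ is prime and $l\in\ZZ^N\setminus p\ZZ^N$.

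\begin{definition}
The set $A$ is indecomposable if it has no partition into two non-empty subsets whose linear spans meet only in $0$. A circuit is a minimal linearly dependent subset $C\subset A$. It is confluent if the coefficients of its linear relation have non-zero sum. We then denote by $m_C\in\QQ^N$ the relation with sum $1$.
\end{definition}

The system of a decomposable set is an exterior tensor product of smaller ones. If $C$ is a confluent circuit, each point of its linear span can be written uniquely as
\begin{equation}\label{coord}
a=\sum_{a_j\in C}u_ja_j,\qquad \sum u_j=0 .
\end{equation}
Our hypothesis on $A$ is the following.
\begin{itemize}
\item[$(*)$] For some confluent circuit $C$ and some $a\in A$ in its linear span, the common denominator of the $u_j$ does not divide $432=2^43^3$.
\end{itemize}

\begin{theorem}\label{main}
Let $A$ be indecomposable and satisfy $(*)$, and let $c$ be non-resonant. Then either $V$ is Kummer induced, or the derived group $G^{0,\rm der}$ of the identity component of $G$ is $SL_v$, $Sp_v$ or $SO_v$.
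\end{theorem}

The parameter need not be generic, the origin may lie anywhere in $\Delta$, and $h_z$ need not have any critical point in $T$.

Condition $(*)$ persists when points are added to $A$. Taking $a\in C$, we see that it holds if the coefficients of the primitive relation of a single confluent circuit have a sum with a prime factor $\ge5$. It also holds if any $n$ points of $A$ are linearly independent and $\Vol_\ZZ(\conv A)>(432(n+2))^n$. Indeed, let $C\subset A$ span a simplex of maximal volume. Then $A$ lies in an $(n+2)$-fold dilate of this simplex, whose volume is at most $432^n$ if $(*)$ fails.

Some hypothesis is needed, since $A=\{1,7\}$ and $c=1/2$ give the group $G_2$ (see \cite{K2}). However, $(*)$ is not optimal, and we do not classify the groups when it fails. The excluded sets include those of several classical functions, all of whose circuits have small coefficients.

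If no single point carries half of the volume, the answer becomes explicit.

\begin{corollary}\label{cor}
In the situation of Theorem \ref{main}, assume that $\conv(\{0\}\cup A\setminus\{a_j\})$ has normalized volume greater than $v/2$ for every $j$. If $2c\in\ZZ^n$ and there is $t\in\{\pm1\}^n$ with $t^{a_j}=-1$ for all $j$, then $G^{0,\rm der}$ is $SO_v$ or $Sp_v$ according as $(-1)^nt^{2c}$ is $1$ or $-1$. In all other cases it is $SL_v$.
\end{corollary}

For example, let $A$ consist of the non-constant monomials of degree $\le D$, where $n\ge2$ and $D\ge4$. The circuit $x_1^4,x_2^3,x_1x_2$ gives $(*)$. Hence $G\supset SL_{D^n}$ whenever no $c_i$ is an integer.

The proof is given in Section \ref{sec:4}. The use of the exponential torus and of Euler characteristics goes back to Katz \cite{K1}, \cite{K2}. The plan of excluding induced, tensor decomposable and tensor induced representations in turn is that of Katz-Tiep \cite{KT}. In our setting the exponential factors may have large multiplicities and unexpected linear relations. We control them by a constraint on their Puiseux expansions (Section \ref{sec:2}) and by an inequality for the ramification of $V$ on lines (Section \ref{sec:3}). From now on $c$ is non-resonant, and $A$ is indecomposable and has a confluent circuit.

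\section{Puiseux expansions of the exponential factors}\label{sec:2}

Let $P(u,z)$ be the principal determinant of the Laurent polynomial $h_z(x)-u$, with support $A\cup\{0\}$. We need three of its properties. The first two are in \cite[Chapter 10, Section 1 and Chapter 5, Section 3]{GKZ}, and the third is in Esterov \cite[Section 1.2]{E}.
\begin{itemize}
\item[(P1)] Up to a constant, $P=\prod_\Gamma D_\Gamma^{\nu_\Gamma}$, where $\Gamma$ runs over the faces of $\Delta$. The discriminant $D_\Gamma$ is either $1$ or an irreducible homogeneous polynomial involving exactly the coefficients on $\Gamma$. For a vertex $a_j$ it is $z_j$. The number $\nu_\Gamma$ is the multiplicity of the projective toric variety of $A\cup\{0\}$ along the orbit of $\Gamma$. In particular $\nu_\Gamma\le\nu_{\Gamma'}$ if $\Gamma'\subset\Gamma$.
\item[(P2)] For generic heights on $A\cup\{0\}$, consider the triangulation of $\Delta$ given by the upper hull. In the leading monomial of $P$, the exponent of the coefficient of $x^a$ is the total volume of the simplices with vertex $a$. Hence $\deg_uP=v$ and $\deg_{z_j}P\le v$.
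\item[(P3)] The number $(-1)^{n-1}\chi(h_z^{-1}(u))$ is $v$ if $P\ne0$, and is $v-\nu_\Gamma$ at a generic point of $\{D_\Gamma=0\}$.
\end{itemize}

Let $\Lambda\subset\overline K$ be the multiset of the $v$ roots of $P$ as a polynomial in $u$. We call them the \emph{exponents}. Each exponent $\lambda$ is a critical value $h_z^\Gamma(x)$ for a face $\Gamma\ni0$. Thus $s_j:=\theta_j\lambda$ equals $z_jx^{a_j}$ if $a_j\in\Gamma$, and $0$ otherwise. It follows that
\begin{equation}\label{toric}
\sum_js_j=\lambda,\qquad \sum_js_ja_j=0,\qquad \prod_js_j^{l_j}=z^l .
\end{equation}
The last equation holds for all $l\in\Ker A\cap\ZZ^N$ supported where $s_j\ne0$. It always holds if $l\ge0$, because the support of such a relation lies in every face containing $0$.

By an \emph{order} we mean a total order $\prec$ on the group $\QQ^N$. It is a \emph{$j$-order} if $m_j>0$ implies $m\succ0$. Given an order, we embed $\overline K$ in the algebraically closed field of Hahn series $\varphi=\sum\varphi_mz^m$, written in decreasing monomials. We compare series by their leading monomials. The group
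\begin{equation}
I=\Hom(\QQ^N/\ZZ^N,\CC^*)
\end{equation}
acts on this field over $K$ by $z^m\mapsto\gamma(m)z^m$, so it permutes $\Lambda$. By \eqref{toric}, every monomial $z^m$ of an exponent satisfies $m\in\Ker A$ and $\sum m_j=1$.

\begin{lemma}\label{circuits}
{\rm (i)} The leading monomial of a non-zero exponent is $z^{m_C}$ for a confluent circuit $C$. If $m_C$ has a negative coordinate, there is a strictly smaller exponent, possibly $0$.

{\rm (ii)} For each confluent circuit $C$ there is an order for which $z^{m_C}$ is the leading monomial of an exponent, and also of a difference of two exponents.

{\rm (iii)} For each partition of $A$ into two non-empty parts, some confluent circuit meets both parts.
\end{lemma}

\begin{proof}
(i) Choose a generic $w\in\RR^N$ which induces the given order on the finitely many monomials concerned. Give $a_j$ the height $w_j$ and the origin the height $y$. By (P2) and the Newton polygon, the number of exponents of weight less than $y$ is the volume of the simplices with vertex $0$. It can jump only when the triangulation undergoes a flip in an affine circuit $C\cup\{0\}$, and then $y=\langle w,m_C\rangle$. If the coefficient of $a_q$ in $m_C$ is negative, then $\{0\}\cup C\setminus\{a_q\}$ spans a simplex of the triangulation just below this value of $y$. So the number above is still positive there.

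(ii) Take $w$ near the indicator function of $C$. Then $C\cup\{0\}$ spans a cell for $y=\langle w,m_C\rangle$. The flip changes the leading monomial of $P$ by a non-zero power of $u/z^{m_C}$, which gives an exponent $\lambda$ as required. If $m_C$ has a negative coordinate, subtract a smaller exponent from $\lambda$. Otherwise $m_C\notin\ZZ^N$, and we subtract $\gamma\lambda$ with $\gamma(m_C)\ne1$.

(iii) The affine matroid of $A\cup\{0\}$ is connected, because its contraction by $0$ is connected and $0$ is not a coloop. Take a circuit $Z\subset A$ meeting both parts, and suppose that it is not confluent. Then $Z$ is an affine circuit avoiding $0$. By Lehman's theorem \cite[Section 4.3]{O}, we have $Z=(C_1\cup C_2)\setminus B$, where the $C_i$ are affine circuits through $0$ and $B\subset C_1\cap C_2$. The sets $C_i\setminus\{0\}$ are confluent circuits. If neither met both parts, they would lie in different parts. Then $Z$ would contain both of them, contrary to its minimality.
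\end{proof}

In particular, for every $j$ some difference of exponents depends on $z_j$.

Let $S$ be a finite set of series. An \emph{$m$-slice} of $S$ is a class of elements with the same terms above $z^m$. Its \emph{values} are the coefficients $\varphi_m$ of its elements. A slice \emph{branches} if it has at least two values, and we then say that $S$ branches at $m$. The next lemma is related to the tropical description of discriminants in \cite{DFS}.

\begin{lemma}\label{slice}
The stabilizer in $I$ of an $m$-slice of $\Lambda$ is transitive on its non-zero values. In particular these values have equal absolute value. If the slice branches and has the value $0$, then $m$ has a negative coordinate.
\end{lemma}

\begin{proof}
Let $\lambda,\lambda'$ lie in the slice, with $\lambda_m\ne\lambda'_m$. Put $s_j=\theta_j\lambda$, $s'_j=\theta_j\lambda'$ and $J=\{j\mid s_j\succ z^m\}$. For $j\in J$ the series $s_j$ and $s'_j$ have the same leading term. Partition $J$ into sets $J_l$ according to the leading monomial $z^l$ of $s_j$.

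For each such $l$ we have $\lambda_l\ne0$, so $l_j\ne0$ implies $s_j\succeq z^l$. By \eqref{toric} we get $\sum_jl_j\log(s'_j/s_j)=0$. The coefficient of $z^{m-l}$ in this sum is $\lambda_l^{-1}(\lambda'_m-\lambda_m)\sum_{j\in J_l}m_j$. Therefore
\begin{equation}\label{sums}
\sum_{j\in J}m_j=0,\qquad\sum_{j\notin J}m_j=1.
\end{equation}

Suppose that both values are non-zero, and put $\zeta=\lambda'_m/\lambda_m$. Consider an integral combination $km+\sum k_ll$ which lies in $\ZZ^N$. Apply \eqref{toric} to this vector, for $\lambda'$ and for $\lambda$, and compare leading coefficients. By \eqref{sums} we obtain $\zeta^k=1$. Hence there is $\gamma\in I$ with $\gamma(m)=\zeta$ and $\gamma(l)=1$ for all the above $l$.

If $\gamma\lambda$ and $\lambda$ first differed at some $m'\succ m$, then $\lambda_{m'}\ne0$. By \eqref{sums} for this pair, some $s_j$ would have the leading monomial $z^{m'}$. This gives $\gamma(m')=1$, a contradiction. So $\gamma$ preserves the slice.

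Finally suppose that $\lambda'_m=0$ and $m\ge0$. By \eqref{sums} the support of $m$ misses $J$, so $s'_j\prec z^m$ on this support. This contradicts \eqref{toric} for a positive multiple of $m$.
\end{proof}

For a $j$-order, the \emph{polar part} of a series is the sum of its terms of positive degree in $z_j$.

\begin{lemma}\label{common}
Fix a $j$-order. Let $S,S'$ be finite $I$-stable sets of polar parts such that $S'-S$ is the set of polar parts of the exponents. Suppose that both $S$ and $S'$ branch at $m$. Then each of their branching $m$-slices has exactly two values, and these are opposite. Moreover $m$ has a negative coordinate.
\end{lemma}

\begin{proof}
Take an $I$-orbit of branching slices in $S$ and one in $S'$, and label slices by their terms above $z^m$. Choose labels $\varphi$ and $\psi$ from the two orbits which respectively minimize and maximize a generic real linear form. No other such pair has the difference $\psi-\varphi$. So the stabilizer of the slice $\psi-\varphi$ of $\Lambda$ preserves both slices.

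Let this stabilizer act on $z^m$ through the $k$-th roots of unity, and let $X,Y$ be the sets of values of the two slices. Then $|X|,|Y|\ge\max(2,k)$. By Lemma \ref{slice},
\[
|X|+|Y|-1\le|Y-X|\le k+1.
\]
Hence $k=2$ and $X=Y=\{\pm\xi\}$ for some $\xi\neq0$. Since $0\in Y-X$, the last assertion follows from Lemma \ref{slice}.
\end{proof}

Let $L_j$ be the generic line parallel to the $j$-th axis, that is, the $z_j$-line over the algebraic closure of $\CC(z_k:k\ne j)$. By the Lefschetz principle we treat it as a complex line. For the first assertion below see also \cite{ET} and Ito-Takeuchi \cite{IT}.

\begin{proposition}\label{formal}
On a generic radial line $t\mapsto tz$, the exponential factors of $V$ at $t=\infty$ are the $t\lambda(z)$, $\lambda\in\Lambda$. At each $b\in L_j\cup\{\infty\}$ the exponential factors of $V|_{L_j}$ are the polar parts at $b$ of the $\lambda\in\Lambda$. Both statements hold for any subconnection of $\End V$, with $\Lambda$ replaced by one and the same submultiset of $\Lambda-\Lambda$.
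\end{proposition}

\begin{proof}
By Theorem \ref{known}, the pull-back of $V$ by $(t,z)\mapsto tz$ is generically the Fourier transform, from $u$ to $t$, of the direct image of $x^c$ by $(x,z)\mapsto(u,z)=(h_z(x),z)$. This direct image is regular holonomic. By (P3), its singular branches $u=\lambda(z)$, counted with their multiplicities in the characteristic cycle, form $\Lambda$.

The first assertion is now the stationary phase formula. The second is the theorem of Roucairol \cite{R}: for a regular holonomic module on the product of a curve and the $u$-line, the non-zero exponential factors of its $e^u$-twisted direct image are the non-zero polar parts of the singular branches, with these multiplicities.

Duals, additive convolutions and submodules of regular holonomic modules are regular holonomic. So a subconnection of $\End V$ is also generically the Fourier transform of a regular module, and the same two results apply to it.
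\end{proof}

\section{Restrictions to lines parallel to the axes}\label{sec:3}

Let $E$ be a connection on an open subset of $L_j$. Denote by $\irr_bE$ its irregularity at $b$, and by $\drop_bE$ its rank minus the dimension of its space of formal Laurent solutions at $b$. Set
\begin{equation}
\delta(E)=\sum_{b\ne\infty}\drop_bE+\sum_b\irr_bE-\operatorname{rank}E .
\end{equation}
For $b\in L_j$ put $\nu(b)=\nu_\Gamma$ if $b$ lies on $\{D_\Gamma=0\}$ for a face $\Gamma\not\ni0$, and $\nu(b)=0$ otherwise.

\begin{proposition}\label{budget}
On each $L_j$ we have $\drop_bV\le\nu(b)$ for $b\ne\infty$, and
\begin{equation}\label{ineq}
\sum_{b\ne\infty}\nu(b)+\sum_b\irr_bV\le v,\qquad\sum_b\irr_bV>0 .
\end{equation}
In particular $\delta(V|_{L_j})\le0$.
\end{proposition}

\begin{proof}
By base change, the derived fibre of $M_{A,c}|_{L_j}$ at $b$ is the de Rham complex of $e^{h_b}x^c$ on $T$. Its Euler characteristic is that of a generic fibre of $h_b$ up to sign, namely $v-\nu(b)$ by (P3). Among the composition factors of $M_{A,c}|_{L_j}$, each one supported at $b$ contributes $-1$. Comparing with the minimal extension, which contributes $v-\drop_bV$, we get $\drop_bV\le\nu(b)$.

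The degree of $P$ in $z_j$ is $\sum\nu(b)$ plus the total order of the poles of all the exponents on $L_j\cup\{\infty\}$. So the first inequality in \eqref{ineq} follows from (P2) and Proposition \ref{formal}. The second holds because some exponent depends on $z_j$ and hence has a pole.
\end{proof}

By a \emph{covering} we mean the normalization of $\CC^N$ in a finite extension of $K$ unramified over $\Omega$. Its branch divisors are among the $\{D_\Gamma=0\}$ with $0\notin\Gamma$. If such a divisor occurs and $\dim\Gamma>0$, we call $\Gamma$ a \emph{branch face}.

\begin{lemma}\label{poly}
Suppose that, for every $j$, all components of a covering over $L_j$ are affine lines. Then the sizes of the orbits of $I$ on its sheets do not depend on the order.
\end{lemma}

\begin{proof}
For generic $w\in\RR^N$ and $R\gg0$, the torus $S_w=\{|z_k|=R^{w_k}\}$ avoids the branch locus. If $w$ approximates a given order, the orbits of $I$ correspond to the components of the preimage of $S_w$, on which the Puiseux expansions converge (see \cite{M}).

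The preimage of a disc under a polynomial is a disjoint union of discs. So these components correspond to the components of the preimage of the solid torus obtained by allowing $|z_j|\le R^{w_j}$. Consequently they can only merge when $w_j$ increases. Now increase the coordinates of $w$, one after another, by the same amount. The resulting torus is isotopic to $S_w$ off the branch locus, which is a cone. So no merging occurs. Any two generic weights can be increased to a common one, and the lemma follows.
\end{proof}

\begin{proposition}\label{prim}
If $V$ is induced from a proper closed subgroup of finite index in $G$, then it is Kummer induced.
\end{proposition}

\begin{proof}
Write $V=\pi_*E$, where $\pi$ is a covering of degree $r\ge2$ with primitive monodromy group and $E$ has rank $e$. The components $Y$ over $L_j$ are conjugate over $K$, so they contribute equally to $\delta(V|_{L_j})\le0$. The contribution of $Y$ is at least $-e\chi(Y)$ plus the total irregularity of $E|_Y$, which is positive. Hence $\chi(Y)>0$ and $Y$ is an affine line.

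The monodromy group on $L_j$ is normal, so it is trivial or transitive. It is transitive for some $j$, and then the inertia at $z_j=\infty$ is an $r$-cycle. By Lemma \ref{poly}, the abelian group $I$ is transitive for every order. The inertia along any $\{z_k=0\}$ lies in the image of $I$ for a suitable order. Therefore all its cycles have the same length.

Suppose that there is a branch face $\Gamma$, and let $a_j$ be a vertex of it. The inertia groups over $L_j\cap\{D_\Gamma=0\}$ generate a non-trivial normal subgroup, which is transitive. If the cycles at $z_j=0$ had length $k>1$, the covering of $L_j$ would have the form $z_j=g(y)^k$. This subgroup would then preserve the fibres of $g$, a contradiction. So the covering is unramified at $z_j=0$, and the Riemann-Hurwitz formula gives
\[
\sum_{b\ne0,\infty}\nu(b)\ge\sum_{b\ne0,\infty}\drop_bV\ge(r-1)e .
\]
By (P1) we also have $\nu(0)\ge\nu_\Gamma\ge e$. This contradicts \eqref{ineq}. Hence $\pi$ is unramified over $(\CC^*)^N$. Being primitive, it is cyclic of prime degree.
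\end{proof}

\begin{proposition}\label{line}
Suppose that $V|_{L_j}$ is a multiple of $\Hom(E,F)$, where $E$ and $F$ are irreducible of ranks $e\ge5$ and $f\ge2$. Suppose that their sets $S_E,S_F$ of exponential factors at $\infty$ are $I$-stable for some $j$-order. Then $f=2$, $\delta(\End F)=-1$, and $S_E,S_F$ branch at a common $m$.
\end{proposition}

\begin{proof}
In this proof, degree means degree in $z_j$. A \emph{ball} of radius $\rho>0$ is a class of polar parts modulo terms of degree $\le\rho$. Let $E(B)$ be the number of exponential factors of $E$ in a ball $B$, counted with multiplicity. Then
\[
\irr_\infty\Hom(E,F)=\int_0^\infty\Bigl(ef-\sum_BE(B)F(B)\Bigr)d\rho,
\]
where $B$ runs over the balls of radius $\rho$. The same formula holds at finite points. Moreover $ef-\drop_b\Hom(E,F)$ is the scalar product of two vectors which count, for each irreducible formal type and each $k$, the Jordan blocks of length $\ge k$ of $E$ and of $F$. Hence
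\[
\frac{2\delta(\Hom(E,F))}{ef}-\frac{\delta(\End E)}{e^2}-\frac{\delta(\End F)}{f^2}
\]
is a sum of squares and of integrals of squares. Keeping only the terms at $\infty$ and using Proposition \ref{budget}, we obtain
\begin{equation}\label{square}
Q+\frac{\delta(\End E)}{e^2}+\frac{\delta(\End F)}{f^2}\le0,\qquad
Q=\int_0^\infty\sum_B\Bigl(\frac{E(B)}e-\frac{F(B)}f\Bigr)^2d\rho .
\end{equation}

Let $Z_E$ be the dimension of the algebra of formal endomorphisms of $E$ at $\infty$. It is at least the formal length of $E$ there. The minimal extension of $\End E$ to $\mathbb{P}^1$ has Euler characteristic $Z_E-\delta(\End E)$. This is at most $2$ by irreducibility, so
\begin{equation}\label{rigid}
\delta(\End E)\ge Z_E-2\ge-1,
\end{equation}
and likewise for $F$.

Let $\gamma\in I$ be the inertia generator $\gamma(m)=\exp(2\pi\sqrt{-1}m_j)$. Call a ball \emph{common} if it meets both $S_E$ and $S_F$.

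\medskip\noindent
\emph{Step 1. The $\gamma$-orbit of a common ball has at most two elements.}

Suppose not, and take $\varphi\in S_E$ and $\psi\in S_F$ in such a ball. Let $z^{m'}$ be the largest monomial of $\varphi$ moved by $\gamma$, and $z^m$ the largest one moved by $\gamma^2$. The series $\varphi$ and $\psi$ agree down to $z^m$ inclusive. Lemma \ref{common} gives $\gamma(m')=-1$ and $\gamma(m)^2=-1$.

The $m$-slice of $\Lambda$ determined by $\psi-\gamma\varphi$ thus has the values $\varphi_m(\pm1\pm\sqrt{-1})$. By Lemma \ref{slice}, some $\gamma'\in I$ preserves this slice and satisfies $\gamma'(m)=\sqrt{-1}$. Then $\gamma'$ fixes the terms of $\varphi$ above $z^m$ of non-integral degree. By Lemma \ref{common} it cannot preserve the slice of $\varphi$ in $S_E$. So $\gamma'\varphi-\varphi$ has a positive integral degree $\kappa_1$, and $\gamma'\varphi$ is not in the $\gamma$-orbit of $\varphi$. The same holds for $\psi$. Hence $Z_E,Z_F\ge2$.

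Now \eqref{square} and \eqref{rigid} give $Q=0$, $\delta(\End E)=0$ and $Z_E=2$. Thus $S_E=S_F$, and the exponential factors of $E$ are the $\gamma$-orbits of $\varphi$ and $\gamma'\varphi$, each with multiplicity one. If $\gamma^4$ moved $\varphi$, then by Lemma \ref{common} $\gamma$ would act on the largest moved monomial by a primitive eighth root of unity $\zeta$. A slice of $\Lambda$ would then have values proportional to $1+\zeta$ and $1-\zeta$, contrary to Lemma \ref{slice}. So $e=8$.

Put $\kappa_2=m'_j\in\frac12+\ZZ$ and $\kappa_3=m_j\in\frac14+\frac12\ZZ$. Then $0<\kappa_3<\kappa_1,\kappa_2$, and
\[
\irr_\infty\End E=8\bigl(\kappa_3+2\kappa_2+2\kappa_1+2\max(\kappa_1,\kappa_2)\bigr).
\]
This number is $42$ or exceeds $64$. As $\delta(\End E)=0$, the numbers $\drop_b+\irr_b$ of $\End E$ at the finite points add up to $22$. But for $e=8$ the drop of $\End E$ is $0$, $14$ or at least $24$. When it is $14$, the irregularity is $0$ or at least $14$. So the sum $22$ is impossible.

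\medskip\noindent
\emph{Step 2.} If $\delta(\End E)$ and $\delta(\End F)$ are both non-negative, then $Q=0$ and $Z_E\le2$. Step 1 then gives $e\le4$. So at least one of the two numbers is $-1$.

If $\delta(\End E)=-1$, then $E$ is formally irreducible at $\infty$. For $\rho<1/e$ the set $S_E$ meets $e$ balls of radius $\rho$, and they form one orbit. By Step 1 they are not common, so they contribute $1/e^2$ to $Q$. The same applies to $F$ if $\delta(\End F)=-1$, unless $f=2$ and its two balls of some radius $\rho<1/2$ are common. That exception is the assertion of the proposition. We assume that it does not occur and derive a contradiction.

By \eqref{square}, the contributions just found exhaust $Q$. If only one of the two numbers were $-1$, the small balls meeting the other set would contribute in addition. So both are $-1$. If $e\ne f$, the radii between $1/e$ and $1/f$ would contribute in addition. So $e=f$, and every ball of radius $1/e$ meeting one of the two sets is common.

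By Step 1 there are one or two such balls. The elements of $S_E$ and $S_F$ in one of them have the form
\[
\varphi_0+\eta X,\qquad\varphi_0+\eta Y\qquad(\eta^k=1),
\]
where $k\in\{e,e/2\}$, so $k\ge3$. Here $X$ and $Y$ are non-zero and homogeneous of degree $1/e$ in $z_j$. By Lemma \ref{common} their leading monomials $z^m$ and $z^{m'}$ differ. The two cases being symmetric, assume $m'\prec m$. The smallest exponents then have the leading monomial $z^m$. Hence $m\ge0$ by Lemma \ref{circuits} (i).

Apply \eqref{toric}, for a multiple of $m$, to exponents with polar parts $\eta Y-X$, and take the terms of top degree in $z_j$. We find that
\[
\sum_{i:\,m_i>0}m_i\log(1-\eta\,\theta_iY/\theta_iX)
\]
does not depend on $\eta$. Since $k\ge3$, its component for the character $\eta\mapsto\eta^2$ vanishes. The coefficient of $z^{2(m'-m)}$ in this component is a non-zero multiple of $\sum_{m_i>0}m_i'^2/m_i$. This sum is positive, because $m_j=m'_j=1/e$. This is the desired contradiction.
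\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:4}

Assume that $A$ satisfies $(*)$ and that $V$ is not Kummer induced. By Proposition \ref{prim} and Clifford theory, $V$ is isotypic for $G^0$. Hence it is the tensor product of a multiplicity space and of one non-trivial irreducible representation of each simple factor of $\operatorname{Lie}G$. The group $G$ permutes the simple factors, and we regard them as the sheets of a possibly disconnected covering.

We first relate weights to exponents. Consider the $K$-form of $G$ defined as the stabilizer of all subconnections of the tensor constructions on $V$. Let $K'$ be generated by the algebraic closure of $\CC(z_2/z_1,\ldots,z_N/z_1)$ and all the roots of $z_1$. It contains $\Lambda$. It also splits the above covering, since $\Omega$ is a cone. The formal decomposition of $V$ at infinity on the radial line is compatible with subconnections. So it defines a torus in $G$, the exponential torus, whose weights are the exponents.

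Choose a maximal torus containing it. We obtain a $\QQ$-linear map $\e$ from the span of the weights to $K'$, which sends the weights of $V$ to $\Lambda$. The group $\operatorname{Gal}(K'/K)$ preserves the formal decomposition, and maximal tori in the centralizer of the exponential torus are conjugate. Hence each Galois element $\gamma$, in particular each $\gamma\in I$, lifts to an automorphism of the root system which preserves the weights of $V$, induces the given permutation of the factors, and satisfies
\begin{equation}
\e(\gamma\omega)=\gamma\,\e(\omega).
\end{equation}

Let $W$ be a non-trivial irreducible representation of a simple Lie algebra with root system $\Phi$. We call $W$ \emph{standard} if the image is $\mathfrak{sl}(W)$, $\mathfrak{sp}(W)$ or $\mathfrak{so}(W)$. Suppose that $\Phi\ne B_2$. Let $\Psi$ be the set of short roots if $\Phi=C_k$ with $k\ge3$, and the set of long roots otherwise. It is an irreducible simply laced root system of full rank. Two orthogonal roots $\alpha,\beta\in\Psi$ are \emph{partners} if $(\omega,\alpha)(\omega,\beta)=0$ for all weights $\omega$ of $W$.

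\begin{lemma}\label{partner}
If $W$ is not standard, each $\alpha\in\Psi$ has at most one partner up to sign.
\end{lemma}

\begin{proof}
In type $C_k$ the weights include the Weyl orbit of $e_1+e_2$ or of $e_1+e_2+e_3$. So the only possible partners of $e_1-e_2$ are $\pm(e_1+e_2)$.

In the other types we may take $\alpha$ to be the highest root. A partner lies in a component $\Phi'$ of the subsystem orthogonal to $\alpha$, which is generated by simple roots. By Weyl invariance, each weight not orthogonal to $\alpha$ is orthogonal to $\Phi'$. This applies to the highest weight $\omega$.

Take a shortest path in the Dynkin diagram from the support of $\omega$ to $\Phi'$, and subtract from $\omega$ the simple roots of the path outside $\Phi'$. We get a weight not orthogonal to $\Phi'$, hence orthogonal to $\alpha$. Exactly one of the subtracted roots pairs non-trivially with $\alpha^\vee$, and the pairing is $1$. So $\langle\omega,\alpha^\vee\rangle=1$.

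This excludes the exceptional types, where the only node outside $\Phi'$ has coefficient $2$ in $\alpha^\vee$. In the classical types it leaves the standard representations and the spin representations. For a non-standard spin representation, $\Phi'$ is the component $A_1$ at the first node.
\end{proof}

\begin{proposition}\label{standard}
For some order, there is a simple factor fixed by $I$ whose representation $W_1$ is standard and has dimension at least $5$.
\end{proposition}

\begin{proof}
Take $C$ and $a=a_i$ as in $(*)$, and take an order and an exponent $\lambda$ as in Lemma \ref{circuits} (ii). The face to which $\lambda$ belongs contains $C$, and hence $a_i$. By \eqref{coord} and \eqref{toric}, the leading monomial of $\partial_i\lambda$ is $\prod_jz_j^{-u_j}$. So $\gamma^{432}\lambda\ne\lambda$ for some $\gamma\in I$. The mean of the exponents lies in $K$, and their differences lie in the span of the $\e(\alpha)$. Hence there is a simple factor, with root system $\Phi$ and representation $W_1$, such that
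\begin{equation}\label{moves}
\gamma^{432}\e(\alpha)\ne\e(\alpha)\quad\text{for some }\gamma\in I,\ \alpha\in\Phi .
\end{equation}

We use two observations.

(a) Suppose that $\e(\alpha)$ and $\e(\beta)$ have leading terms $\xi z^m$ and $\xi'z^m$, and that $V$ has weights $\omega$, $\omega+\alpha$, $\omega+\beta$, $\omega+\alpha+\beta$. They give a parallelogram of values in one slice of $\Lambda$. By Lemma \ref{slice}, it is a rectangle, or it has one vertex at $0$ and its non-zero vertices on a circle around $0$. So $\xi/\xi'$ is purely imaginary or a sixth root of unity. In both cases $\arg\xi\equiv\arg\xi'$ modulo $\pi/6$.

(b) Suppose that $\gamma$ preserves an irreducible root system, and fixes the leading term of $\e(\alpha)$ for each of its roots. Order series by their leading coefficients, using the lexicographic order on $\CC$. After composition with an element of the Weyl group of $\{\alpha\mid\e(\alpha)=0\}$, the automorphism $\gamma$ preserves a positive system, so it is a diagram automorphism. Thus $\gamma^6$ fixes all these $\e(\alpha)$.

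Suppose that $I$ does not fix our factor, and let $z^m$ be the leading monomial of some $\e(\alpha)\neq0$, $\alpha\in\Phi$. If $\gamma$ moves the factor, then (a) applies to $\alpha$ and $\gamma\alpha$, so $\gamma(m)^{12}=1$. Such elements generate $I$, so this equality holds for all $\gamma$. The roots $\alpha,\gamma^{12}\alpha,\gamma^{24}\alpha$ cannot lie in three different factors, since a slice cannot have four collinear values. So $\gamma^{24}$ fixes the factor, and by (b) $\gamma^{144}$ fixes $\e(\Phi)$ pointwise. This contradicts \eqref{moves}. Hence $I$ fixes the factor.

The automorphism groups of $A_1,A_2,A_3,B_2$ have exponent dividing $12$. So \eqref{moves} excludes these types, and $\dim W_1\ge5$.

Suppose that $W_1$ is not standard. Let $\alpha\in\Psi$, and let $z^m$ be the leading monomial of $\e(\alpha)\ne0$. Divide the roots with this leading monomial into classes, according to the argument of the leading coefficient modulo $\pi/6$. Two orthogonal roots which are not partners span a parallelogram of weights, so by (a) they lie in one class. If $\alpha$ and $\gamma\alpha$ are partners, Lemma \ref{partner} gives $\gamma^2\alpha=\pm\alpha$, and again they lie in one class.

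Choose $\gamma$ such that $\gamma(m)$ has maximal order. Suppose that the roots $\gamma^k\alpha$ meet four classes, with representatives $\alpha_1,\ldots,\alpha_4$. They are pairwise non-orthogonal. Normalize $(\alpha_i,\alpha_i)=2$ and change signs so that $(\alpha_1,\alpha_i)=1$ for $i>1$. If $(\alpha_2,\alpha_3)=-1$, then $\alpha_1=\alpha_2+\alpha_3$ and $(\alpha_1,\alpha_4)$ is even, which is false. So all mutual products are $1$.

Each of the six roots $\alpha_i-\alpha_k$, $i<k$, has the leading monomial $z^m$ and is orthogonal to the other two representatives. By Lemma \ref{partner}, one of the six is a partner of none of the representatives. Then two representatives lie in one class, a contradiction.

So there are at most three classes, and $\gamma(m)^{72}=1$ for all $\gamma\in I$. By (b) applied to $\Psi$, this contradicts \eqref{moves}.
\end{proof}

Let $W=W_1\otimes\cdots\otimes W_r$ be the product over the $G$-orbit of this factor, and write $V=W\otimes U$. The subalgebras $\End W$ and $\End U$ are subconnections of $\End V$. It remains to prove that $\dim U=1$ and $r=1$.

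In the Picard-Vessiot field of $V$, the subfield generated by $K$ and the $\partial_j$-constants is $G$-stable. It corresponds to a normal subgroup $G_j$, which is the Galois group of $V|_{L_j}$ after extension of constants. The $G_j$ generate $G$, because a function rational in each variable separately is rational.

By normality, $G_j$ either contains all the $r$ factors or acts on $W$ by scalars. Its projective action on $U$ is isotypic, since otherwise $V$ would be induced. Projective connections on a line lift to linear ones. So if $G_j$ is non-scalar on both $W$ and $U$, then $V|_{L_j}$ is a multiple of $\Hom(E,F)$, where $E^*$ lifts $W$ and $F$ is irreducible of rank $\ge2$. Twist $E$ and $F$ so that the exponential factors of $E$ at $\infty$ have sum zero. Then $S_E$ and $S_F$ are determined by $V$ and its two subalgebras. Hence they are $I$-stable for any $j$-order, and Proposition \ref{line} applies.

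\begin{proposition}\label{notensor}
We have $\dim U=1$.
\end{proposition}

\begin{proof}
Suppose that some $G_j$ is non-scalar on both $W$ and $U$. Let $m$ be given by Proposition \ref{line}. By Lemma \ref{common} we have $m_q<0$ for some $q$. By Proposition \ref{formal}, $z^m$ is the leading monomial of an exponent of $\End W$. Since $f=2$, it is also the leading monomial of the largest exponents of $\End U$.

So some elementary symmetric function of the exponents of $\End U$ has a leading monomial of negative degree in $z_q$, and is not a polynomial in $z_q$. Hence $\End U$ is irregular at a finite point of $L_q$. Also $\End W$ is irregular somewhere on $L_q\cup\{\infty\}$, as one of its exponents depends on $z_q$.

Thus Proposition \ref{line} applies on $L_q$. It gives a connection $F$ of rank two with $\delta(\End F)=-1$ such that $\End F$ has a finite irregular point. But $\drop+\irr\ge4$ at such a point, so $\delta(\End F)\ge0$. This is a contradiction.

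Let $J$ be the set of $j$ such that $G_j$ is non-scalar on $W$. It is not empty. By what we have just proved and Proposition \ref{formal}, the exponents of $\End W$ depend only on the $z_j$ with $j\in J$, and those of $\End U$ only on the other variables. Each difference of exponents of $V$ is a sum of two such functions. By Lemma \ref{circuits} (ii), each confluent circuit lies in $J$ or in its complement. By Lemma \ref{circuits} (iii) the complement is empty. So every $G_j$, and hence $G$, acts on $U$ by scalars. As $V$ is irreducible, $\dim U=1$.
\end{proof}

\begin{proposition}\label{one}
We have $r=1$.
\end{proposition}

\begin{proof}
Suppose that $r\ge2$. Put $d=\dim W_1\ge5$, so that $v=d^r$. The factors are the sheets of a connected covering of degree $r$. By Proposition \ref{standard}, $I$ has a fixed sheet for some order.

Let $g\in G$ be semisimple and permute the factors by $\sigma\ne1$. Diagonalizing the return map on each cycle of $\sigma$, we find a product basis whose lines $g$ permutes as $\sigma$ permutes $\{1,\ldots,d\}^r$. The fixed space of $g$ has dimension at most the number of orbits. Consequently, at a branch point $b$ with inertia $\sigma$,
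\begin{equation}\label{drops}
\drop_bV\ge\tfrac12(1-d^{-k})v\ge\tfrac25v
\end{equation}
if $\sigma$ is a product of $k$ disjoint transpositions, and $\drop_bV>\frac35v$ otherwise. By Proposition \ref{budget}, each $L_j$ has at most two finite branch points. If there are two, both inertia elements are involutions.

\medskip\noindent
\emph{Step 1. There are two disjoint branch faces.}

Let $a_k$ be a vertex of a branch face $\Gamma$. On $L_k$ we have $\nu(0)\ge\nu_\Gamma\ge\frac25v$, so there is only one finite non-zero branch point. Hence $D_\Gamma$ has degree one in $z_k$, and $a_k$ lies in no other branch face. In particular distinct branch faces are disjoint.

Suppose that some $a_j$ lies in no branch face. The inertia along $z_j=0$ is then central in the monodromy group and belongs to the image of $I$. It has a fixed sheet, so it is trivial, and the covering does not depend on $z_j$. Hence $I$ has a fixed sheet for some $j$-order too, and $G_j$ preserves each factor. Moreover $G_j$ contains all the factors, since $\End V$ is irregular on $L_j$. We can therefore apply Proposition \ref{line} to the fixed factor and the product of the others. This contradicts $f\ge5$.

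So the branch faces cover $A$. There are at least two of them, because a confluent circuit lies in no face avoiding $0$.

\medskip\noindent
\emph{Step 2. We have $r=2$.}

Suppose that all components over all the $L_j$ are affine lines. For some $j$ they have degree greater than one, and then the inertia at $z_j=\infty$ has no fixed sheet. This contradicts Lemma \ref{poly}. So we can fix $j$ for which the components are not affine lines.

Then $L_j$ has two finite branch points, with involutions as inertia. By the Riemann-Hurwitz formula these involutions have no fixed sheet. The ramification indices at $\infty$ are at most $r/2$. By \eqref{drops}, the two points have drop at least $(d^r-d^{r/2})/2$ each. By Proposition \ref{budget}, \emph{the irregularities and all further drops on $L_j$ add up to at most $d^{r/2}$.}

Each exponent is $\tau+\sum_i\e(\omega_i)$, where $\tau$ is the mean of the exponents and $\omega_i$ is a weight of $W_i$. Some $\e(\omega_i)$ has a pole over a point $b\in L_j\cup\{\infty\}$. Let $\kappa$ be the largest pole order among the weights of this factor, and $\epsilon$ the ramification index of its sheet. Let $k$ be the denominator of $\epsilon\kappa$, so that $\kappa\ge1/(\epsilon k)$.

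The coefficients of order $\kappa$ take at least $\max(2,k)$ values, because they have sum zero and are permuted by inertia. When the other summands are fixed, at most one of these values is cancelled. So at least $d^{r-1}\max(1,k-1)$ exponents have a pole of order $\ge\kappa$, and
\begin{equation}\label{lower}
\irr_bV\ge d^{r-1}/(2\epsilon).
\end{equation}
The number $r$ is even. If $r\ge4$, then $\epsilon\le r/2$ and $d^{r-1}/r>d^{r/2}$, which is impossible. Hence $r=2$, and the above bound is $d$.

\medskip\noindent
\emph{Step 3. The point $b$ is $\infty$.}

If $b$ is finite and not a branch point, then $\drop_bV\ge d$ and $\irr_bV>0$, which exceeds the bound.

Suppose that $b$ is a finite branch point. The local exponential torus is non-scalar on one factor, and hence on both. So its fixed space has dimension at most $(d-1)^2+1$. The semisimple part of the formal monodromy permutes the lines of a suitable product basis of weight vectors of this torus, and fixes at most $d$ of them. So the local invariants have dimension at most $((d-1)^2+1+d)/2$. The drop therefore exceeds $(d^2-d)/2$ by at least $d-1$. Since $\irr_bV\ge d/4>1$ by \eqref{lower}, the bound is again exceeded.

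\medskip\noindent
\emph{Step 4.} By Step 1 there is a branch face $\Gamma$ not containing $a_j$. Let $a_q$ be a vertex of it. The covering is $K(\sqrt g)$, where $g$ is a monomial times the product of the discriminants of the branch faces. Among these discriminants only $D_\Gamma$ involves $z_q$, and it does so linearly. So for a suitable $j$-order the leading monomial of $g$ has odd degree in $z_q$. For this order, $I$ exchanges the two factors.

Let $S_i$ be the multiset of the $\e(\omega_i)$ for the weights of $W_i$. The largest monomial $z^m$ occurring in $S_1$ is then also the largest one in $S_2$. By Step 3 we have $m_j>0$. All exponents lie in one $m$-slice. Its multiset of values is $\tau_m+X_1+X_2$, where $X_i$ is the multiset of the coefficients of $z^m$ in $S_i$. Each $X_i$ has at least two distinct elements. The covering is unramified at $z_j=\infty$, so each $X_i$ is invariant under the $k$-th roots of unity, where $k$ is the denominator of $m_j$.

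If $k\ge4$, the values contain two different translates of a regular $k$-gon. By Lemma \ref{slice} each has three vertices on a circle around $0$, and so is centred at $0$. This is impossible. Hence $k\le3$.

The sum of the squares of the multiplicities in $X_i$ is at most $(d-1)^2+1$ if $k=1$, and at most $\max\{(d-k)^2+k,\ d^2/k\}$ if $k=2,3$. By the Cauchy-Schwarz inequality, the same number bounds the multiplicity of the value $0$. Since $d\ge5$, in each case more than $kd$ exponents have a non-zero value. Each of them has a pole of order at least $1/k$ at $\infty$. Thus $\irr_\infty V>d$, contrary to Step 2.
\end{proof}

By Propositions \ref{standard}, \ref{notensor} and \ref{one}, $V=W_1$ is a standard representation. Theorem \ref{main} is proved.

\begin{proof}[Proof of Corollary \ref{cor}]
By (P2), the multiplicity $\nu_{a_j}$ of a vertex is the volume lost on removing $a_j$. So by (P1) and Proposition \ref{budget}, the drop of $V$ along every divisor of $\CC^N$ is less than $v/2$. Hence a connection $\chi$ of rank one with $V\otimes\chi\simeq V$ or $V\otimes\chi\simeq V^*$ has no singular divisor. In particular $V$ is not Kummer induced.

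By Theorem \ref{main}, $G^{0,\rm der}$ differs from $SL_v$ exactly when $V^*\simeq V\otimes\chi$ for some $\chi$. In that case $\chi=e^g$ for a polynomial $g$ without constant term. By Proposition \ref{formal}, $g$ is a linear combination of exponents. By \eqref{toric} it is then a linear form killed by $\sum a_j\theta_j$, so $g=0$.

The dual of $M_{A,c}$ is the pull-back of $M_{A,-c}$ by $z\mapsto-z$, and both modules are simple. Comparing their Fourier transforms, we see that $V^*\simeq V$ if and only if $2c\in\ZZ^n$ and $t^{a_j}=-1$ for all $j$, for some $t\in T$. Such a $t$ has $t^2=1$. The invariant form is then the Poincar\'e pairing
\[
(\omega,\omega')\longmapsto\int_Tx^{2c}\,\omega\wedge t^*\omega'
\]
on twisted cohomology of degree $n$. Exchanging $\omega$ and $\omega'$ multiplies it by $(-1)^nt^{2c}$.
\end{proof}

\begin{remark}
Without the volume assumption, the alternatives in Theorem \ref{main} can be tested on the characteristic polynomials $\lambda_j^\infty(t)$ of the monodromies at infinity, computed in \cite{AET}. If $V$ is Kummer induced, some $\lambda_j^\infty$ is a polynomial in $t^p$ for a prime $p$. If $G^{0,\rm der}$ is $Sp_v$ or $SO_v$, the multiset of roots of each $\lambda_j^\infty$ is invariant under an involution $t\mapsto\kappa_j/t$. When neither happens, $G$ contains $SL_v$.
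\end{remark}

\end{document}
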